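\documentclass{amsart}
\usepackage{amssymb,booktabs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\ge{\geqslant}
\renewcommand\le{\leqslant}
\newcommand\gf{\mathrm{GF}}
\newcommand\pg{\mathrm{PG}}
\newcommand\h{\mathsf{H}}
\newcommand\w{\mathsf{W}}
\newcommand\q{\mathsf{Q}}
\newcommand\cO{\mathcal{O}}
\newcommand\setN{\mathbb{N}}
\DeclareMathOperator\wt{wt}

\title[A logarithmic rank bound for ovoids]{A logarithmic rank bound for ovoids of Hermitian polar spaces and hyperbolic quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $q$ be a power of the prime $p$. We prove that $\q^+(2d-1,q)$ has no ovoid if $d\ge 16\log_2 p$,
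and that $\h(2d-1,q^2)$ has no ovoid if $d\ge 12\log_2 p$. The $p$-rank bounds of Blokhuis and
Moorhouse require a rank of order $\sqrt p$. Both results follow from a new upper bound on partial
ovoids. We also prove that $\q^+(9,5)$ has no ovoid.
\end{abstract}

\maketitle

\section{Introduction}

A finite classical polar space is the geometry of the totally isotropic, or totally singular,
subspaces of a non-degenerate form on a finite vector space. Its maximal subspaces are called
\emph{generators}, and their vector space dimension is its \emph{rank}. An \emph{ovoid} is a set of
points containing exactly one point of each generator. No ovoid is known in rank greater than $4$,
and it is expected that there are none (see Shult \cite[\S2.2]{Shult}). Thas \cite{Thas} confirmed
this for symplectic spaces, elliptic quadrics and the Hermitian spaces $\h(2d,q^2)$, and Gunawardena
and Moorhouse \cite{GM} completed the case of parabolic quadrics. Two families remain: the hyperbolic
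quadrics $\q^+(2d-1,q)$ and the Hermitian spaces $\h(2d-1,q^2)$. For these, every known bound on the
rank $d$ depends on the field.

Klein \cite{Klein} showed by a counting argument that $\h(2d-1,q^2)$ has no ovoid for $d>q^3+1$.
Bamberg, De Beule and Ihringer \cite{BDI} used weighted tight sets to lower this to $d>q^3-q^2+2$,
and obtained the bound $d>q^2-q+3$ for $\q^+(2d-1,q)$. The strongest bounds come from $p$-ranks,
where $q=p^h$ and $p$ is prime. Blokhuis and Moorhouse \cite{BM} excluded ovoids of $\q^+(2d-1,q)$
when
\begin{equation}\label{eq:BM}
p^{d-1}>\binom{p+2d-2}{2d-1}-\binom{p+2d-4}{2d-1},
\end{equation}
and Moorhouse \cite{Moorhouse} excluded ovoids of $\h(2d-1,q^2)$ when
\begin{equation}\label{eq:M}
p^{2d-1}>\binom{p+2d-2}{2d-1}^2-\binom{p+2d-3}{2d-1}^2.
\end{equation}
Neither inequality holds for $d\le\sqrt p$. Arslan and Sin \cite{AS} later determined the relevant
$p$-ranks exactly, but the rank that their values require is still of order $\sqrt p$.

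We replace $\sqrt p$ by $\log p$. For every power $q$ of $p$, we show that
\begin{align*}
&\q^+(2d-1,q)\text{ has no ovoid if } d\ge16\log_2p,\\
&\h(2d-1,q^2)\text{ has no ovoid if } d\ge12\log_2p
\end{align*}
(Section \ref{sec:main}). Both statements are consequences of an upper bound on partial ovoids
(Theorem \ref{thm:partial}), which holds for the other families of polar spaces too.

The proof compares two estimates for the set $S$ of vectors that span the points of a large partial
ovoid. A character sum shows that $S$ contains many solutions of $a-b=a'-b'$, so a large subset $A$
of $S$ has a small difference set (Section \ref{sec:energy}). On the other hand, the tangent
hyperplanes show that every function on $A$ is a polynomial of low degree, and we prove that this
forces $A-A$ to be exponentially larger than $A$ (Section \ref{sec:monomials}). The low degree is the
fact behind \eqref{eq:BM} and \eqref{eq:M}; the gain comes from applying it to a difference set. The
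idea of passing from non-orthogonality to additive structure occurs in the work of Bhowmick, Dvir and
Lovett \cite{BDL} on matching vector families, where the modulus is fixed and the polynomial
Freiman--Ruzsa conjecture is assumed. We need no structure theorem of that kind.

Our bounds go beyond \eqref{eq:BM} and \eqref{eq:M} for every prime $p>70000$, while for small primes
the $p$-rank bounds remain better. The smallest hyperbolic quadric of rank at least $5$ that is not
covered by \eqref{eq:BM} is $\q^+(9,5)$, and we show by a separate argument that it has no ovoid
(Section \ref{sec:q95}). We do not obtain a bound on the rank that is independent of $p$, and that
problem remains open. Remark \ref{rem:grid} shows that an argument which tolerates the loss of a
factor $p$ in the size of the ovoid, as ours does, cannot improve $\log p$ by more than a factor of
order $\log\log p$.

\section{Preliminary background}

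We write $q=p^h$ with $p$ prime, $\gf(q)$ for the field of order $q$, and $V=V(n,q)$ for the
$n$-dimensional vector space over $\gf(q)$. A polar space in $\pg(n-1,q)$ comes with a reflexive
sesquilinear form $f$ on $V$, which we take to be linear in its first argument. For a quadric with
quadratic form $Q$, this is $f(x,y)=Q(x+y)-Q(x)-Q(y)$. We always assume that $f$ is non-degenerate.
This excludes only the parabolic quadrics $\q(2d,q)$ with $q$ even, which are isomorphic to the
symplectic spaces $\w(2d-1,q)$.

A \emph{partial ovoid} is a set $\cO$ of pairwise non-collinear points of the polar space. So if
$\langle a\rangle$ and $\langle b\rangle$ are distinct points of $\cO$, then
\begin{equation}\label{eq:po}
f(a,a)=0\quad\text{and}\quad f(a,b)\ne0.
\end{equation}
An ovoid is a partial ovoid whose size is the \emph{ovoid number} of the polar space. The values we
need are as follows.

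\begin{center}
\begin{tabular}{lccc}
\toprule
Polar space & Vector space & Rank & Ovoid number\\
\midrule
$\q^+(2d-1,q)$ & $V(2d,q)$ & $d$ & $q^{d-1}+1$\\
$\h(2d-1,q^2)$ & $V(2d,q^2)$ & $d$ & $q^{2d-1}+1$\\
\bottomrule
\end{tabular}
\end{center}

The \emph{cone} of $\cO$ is the set of the $(q-1)|\cO|$ non-zero vectors that span points of $\cO$.
We will often regard $V$ as the vector space $\gf(p)^{nh}$.

\begin{definition}
A subset $A$ of $\gf(p)^m$ is \emph{$k$-isolated} if each element of $A$ lies in an affine subspace
of codimension at most $k$ that contains no other element of $A$.
\end{definition}

Every subset of a $k$-isolated set is $k$-isolated.

\begin{lemma}\label{lemma:isolated}
Let $\cO$ be a partial ovoid with cone $S$. Then $S$ is a $2h$-isolated subset of $\gf(p)^{nh}$, and
a set consisting of one spanning vector for each point of $\cO$ is $h$-isolated.
\end{lemma}

\begin{proof}
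Let $v\in S$. The subspace $\{x:f(x,v)=0\}$ has codimension $h$ over $\gf(p)$, and by \eqref{eq:po}
it meets $S$ exactly in the non-zero multiples of $v$. This proves the second claim. Choose $y$ with
$f(v,y)\neq0$. The further condition $f(x,y)=f(v,y)$ raises the codimension by at most $h$, and $v$
is the only multiple of $v$ that satisfies it.
\end{proof}

\section{The additive energy of a partial ovoid}\label{sec:energy}

Let $S$ be a finite non-empty subset of an abelian group, and let $r(x)=|S\cap(S+x)|$ be the number
of pairs $(a,b)\in S^2$ with $a-b=x$. The \emph{additive energy} of $S$ is $E(S)=\sum_xr(x)^2$. It is
at most $|S|^3$. The next lemma shows that the cone of an ovoid of $\q^+(2d-1,q)$ or $\h(2d-1,q^2)$
misses this maximum by a power of $q$ that does not depend on $d$.

\begin{lemma}\label{lemma:energy}
Let $\cO$ be a partial ovoid of a polar space in $\pg(n-1,q)$ with $|\cO|\ge q^2$, and let $S$ be its
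cone. Then $E(S)\ge|S|^5/q^{n+4}$.
\end{lemma}

\begin{proof}
Let $\psi$ be a non-trivial additive character of $\gf(q)$, and put
$\widehat S(y)=\sum_{v\in S}\psi(f(v,y))$. As $f$ is non-degenerate, $\sum_{y\in V}\psi(f(v,y))=0$
for $v\ne0$. Hence
\[
\sum_{y\in V}|\widehat S(y)|^4=q^nE(S).
\]
Let $y\in S$. By \eqref{eq:po}, the multiples of $y$ contribute $q-1$ to $\widehat S(y)$, and each of
the other points of $\cO$ contributes $-1$. So $\widehat S(y)=q-|\cO|$, and
\[
|\widehat S(y)|=|\cO|-q\ge(1-1/q)|\cO|=|S|/q.
\]
Summing the fourth powers over $y\in S$ gives the result.
\end{proof}

The following form of the Balog--Szemer\'edi--Gowers theorem is due to Schoen \cite{Schoen}; see also
Reiher and Schoen \cite{RS}. We give the short proof, which follows their method, because we need
explicit constants.

\begin{lemma}\label{lemma:BSG}
If $E(S)\ge|S|^3/K$, then there is a subset $A$ of $S$ with
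\[
|A|\ge\frac{|S|}{4K}\quad\text{and}\quad|A-A|\le3456\,K^4|A|.
\]
\end{lemma}

\begin{proof}
Let $M=|S|$. Call a pair $(a,a')\in S^2$ \emph{bad} if $r(a-a')<M/(12K)$; this relation is symmetric.
Let $b(x)$ be the number of bad pairs with both entries in $S_x=S\cap(S+x)$. Two elements $a,a'$ of
$S$ lie in $S_x$ for exactly $r(a-a')$ values of $x$, so $\sum_xb(x)\le M^3/(12K)$. Since
$\sum_xr(x)=M^2$, we obtain
\[
\sum_{x\in S-S}\left(r(x)^2-\frac{M}{2K}\,r(x)-6b(x)\right)\ge0.
\]
Fix $x\in S-S$ whose term is non-negative, and let $R=r(x)=|S_x|$. Then $R\ge M/(2K)$ and
$b(x)\le R^2/6$. Let $A$ be the set of those $a\in S_x$ for which $(a,c)$ is bad for at most $R/3$
elements $c\in S_x$. At most $R/2$ elements of $S_x$ lie outside $A$, so $|A|\ge R/2\ge M/(4K)$.

Let $a,a'\in A$. There are at least $R/3$ elements $c\in S_x$ for which neither $(a,c)$ nor $(c,a')$
is bad. Each of them gives at least $(M/(12K))^2$ quadruples $(v_1,v_2,v_3,v_4)\in S^4$ with
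$v_1-v_2=a-c$ and $v_3-v_4=c-a'$. All these quadruples are different, and they satisfy
$v_1-v_2+v_3-v_4=a-a'$. Hence $|A-A|\cdot(R/3)(M/(12K))^2\le M^4$, that is,
\[
|A-A|\le432K^2(M/R)^2R\le1728K^4R\le3456K^4|A|.\qedhere
\]
\end{proof}

\section{Difference sets of isolated sets}\label{sec:monomials}

For $\alpha\in\setN^m$, where $\setN=\{0,1,2,\dots\}$, we write
$x^\alpha=x_1^{\alpha_1}\cdots x_m^{\alpha_m}$ and $|\alpha|=\alpha_1+\dots+\alpha_m$, and we let
$\wt(\alpha)$ be the number of non-zero entries of $\alpha$. Order $\setN^m$ first by $|\alpha|$ and
then lexicographically. This total order $\prec$ is compatible with addition.

For a non-empty subset $A$ of $\gf(p)^m$, let $\Delta(A)$ be the set of all $\alpha\in\setN^m$ such
that $x^\alpha$, as a function on $A$, is not a $\gf(p)$-linear combination of the functions $x^\mu$
with $\mu\prec\alpha$. These are the exponents of the \emph{standard monomials} of $A$, and the
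following properties are well known.

\begin{lemma}\label{lemma:standard}
Let $A$ be a non-empty subset of $\gf(p)^m$, and let $\alpha\in\Delta(A)$.
\begin{enumerate}[(a)]
\item We have $|\Delta(A)|=|A|$.
\item If $0\le\beta_i\le\alpha_i$ for all $i$, then $\beta\in\Delta(A)$.
\item We have $\alpha_i\le p-1$ for all $i$.
\item If $A$ is $k$-isolated, then $|\alpha|\le k(p-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every function from $A$ to $\gf(p)$ is a polynomial, so the standard monomials form a basis of the
space of these functions. This gives (a). If $x^\beta$ is a combination of smaller monomials on $A$,
then so is each of its monomial multiples. This gives (b), and then (c) follows from $x_i^p=x_i$. The
characteristic function of the affine subspace $\ell_1=\dots=\ell_k=0$ is
$\prod_j(1-\ell_j^{p-1})$. So every function on a $k$-isolated set is a polynomial of degree at most
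$k(p-1)$, which gives (d).
\end{proof}

The next lemma extends to several variables the polynomial proof of the Cauchy--Davenport theorem by
Alon, Nathanson and Ruzsa \cite{ANR}. A closely related product rule underlies the method of Luo
\cite{Luo}.

\begin{lemma}\label{lemma:sum}
Let $\alpha,\beta\in\Delta(A)$ with $\alpha_i+\beta_i\le p-1$ for all $i$. Then
$\alpha+\beta\in\Delta(A-A)$.
\end{lemma}

\begin{proof}
As $\alpha\in\Delta(A)$, there is a function $u\colon A\to\gf(p)$ such that
$U(\mu)=\sum_{a\in A}u(a)a^\mu$ is $1$ for $\mu=\alpha$ and $0$ for $\mu\prec\alpha$. Define $u'$ and
$U'$ in the same way for $\beta$. Consider the linear functional
$\Lambda(g)=\sum_{a,b\in A}u(a)u'(b)g(a-b)$ on the space of functions on $A-A$. By the binomial
theorem,
\[
\Lambda(x^\gamma)=\sum_{\mu+\nu=\gamma}(-1)^{|\nu|}\,U(\mu)U'(\nu)\prod_{i=1}^m\binom{\gamma_i}{\mu_i}.
\]
A non-zero term has $\mu\succeq\alpha$ and $\nu\succeq\beta$. Hence $\Lambda(x^\gamma)=0$ for
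$\gamma\prec\alpha+\beta$, whereas
$\Lambda(x^{\alpha+\beta})=\pm\prod_i\binom{\alpha_i+\beta_i}{\alpha_i}$ is not zero modulo $p$. So
$x^{\alpha+\beta}$ is not a combination of smaller monomials on $A-A$.
\end{proof}

We now come to the main tool. In a $k$-isolated set with $k$ small, a standard monomial has few
exponents as large as $p/2$. Each of its other non-zero exponents contributes a factor $2$ to the size
of the difference set.

\begin{proposition}\label{propn:growth}
Let $A$ be a non-empty $k$-isolated subset of $\gf(p)^m$, and let $s$ be the average of $\wt(\alpha)$
over $\alpha\in\Delta(A)$. Then the following hold.
\begin{enumerate}[(a)]
\item $|A-A|\ge2^{s-4k}|A|$.
\item $|A|\le\lambda^{-s}(1+\lambda/t)^{k(p-1)}(1+t)^m$ for all real $\lambda,t>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\Delta=\Delta(A)$. For an integer $a$ with $0\le a\le p-1$, define
\[
\Gamma(a)=\begin{cases}\{0\}&\text{if }a=0,\\ \{2a-1,2a\}&\text{if }0<a<p/2,\\ \{a\}&\text{if }a\ge p/2,\end{cases}
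\qquad
\omega(a)=\begin{cases}1&\text{if }a<p/2,\\2&\text{if }a\ge p/2.\end{cases}
\]
For $\alpha\in\Delta$, let $\Gamma(\alpha)=\Gamma(\alpha_1)\times\dots\times\Gamma(\alpha_m)$, so that
$|\Gamma(\alpha)|\prod_i\omega(\alpha_i)=2^{\wt(\alpha)}$. If $\gamma\in\Gamma(\alpha)$, then
$\gamma_i\le p-1$ and $0\le\gamma_i-\alpha_i\le\alpha_i$ for all $i$. By Lemma
\ref{lemma:standard}(b) and Lemma \ref{lemma:sum}, we have $\Gamma(\alpha)\subseteq\Delta(A-A)$.

To control the overlap of the sets $\Gamma(\alpha)$, we claim that
\begin{equation}\label{eq:overlap}
\sum_{a\,:\,c\in\Gamma(a)}\omega(a)\,2^{-4a/p}\le1\qquad(0\le c\le p-1).
\end{equation}
If $c<p/2$, then the only term has $a=\lceil c/2\rceil$, and it is at most $1$. If $c\ge p/2$, then
the term with $a=c$ is at most $2\cdot2^{-2}$. There is at most one other term; it has
$p/4\le a=\lceil c/2\rceil<p/2$, and so it is at most $2^{-1}$. This proves \eqref{eq:overlap}.

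By Lemma \ref{lemma:standard}(d), we have $2^{4k}\prod_i2^{-4\alpha_i/p}\ge1$ for all
$\alpha\in\Delta$. Using convexity for the first inequality and \eqref{eq:overlap} for the last, we
obtain
\begin{align*}
2^s|A|\le\sum_{\alpha\in\Delta}2^{\wt(\alpha)}
&=\sum_{\alpha\in\Delta}\ \sum_{\gamma\in\Gamma(\alpha)}\ \prod_{i=1}^m\omega(\alpha_i)\\
&\le2^{4k}\sum_{\gamma\in\Delta(A-A)}\ \prod_{i=1}^m\ \sum_{a\,:\,\gamma_i\in\Gamma(a)}\omega(a)\,2^{-4a/p}
\le2^{4k}|A-A|.
\end{align*}
This is (a). For (b), let $z=t/(t+\lambda)$, so that $0<z<1$ and $\lambda z/(1-z)=t$. By convexity
and Lemma \ref{lemma:standard}(d),
\[
\lambda^s|A|\le\sum_{\alpha\in\Delta}\lambda^{\wt(\alpha)}
\le z^{-k(p-1)}\sum_{\alpha\in\setN^m}\lambda^{\wt(\alpha)}z^{|\alpha|}
=(1+\lambda/t)^{k(p-1)}(1+t)^m.\qedhere
\]
\end{proof}

\section{The non-existence of ovoids in logarithmic rank}\label{sec:main}

We first bound the size of partial ovoids. In the Hermitian case of the following theorem, $q$ is the
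order of the field, and so it is a square.

\begin{theorem}\label{thm:partial}
Let $q=p^h$ with $p$ prime, and let $n\ge16\log_2p$. Let $\cO$ be a partial ovoid of a finite
classical polar space in $\pg(n-1,q)$ whose form $f$ is non-degenerate. Then
\[
|\cO|\le q^{n/2+1}\,2^{-nh/16}.
\]
\end{theorem}

\begin{proof}
Let $L=\log_2p$, so that $n\ge16L$. We may assume that $\cO$ is non-empty.

\medskip\noindent\textbf{Case 1. $p\le31$.}
Here a dimension count as in \cite{BM} suffices. Choose one spanning vector for each point of $\cO$.
By Lemma \ref{lemma:isolated}, we can apply Proposition \ref{propn:growth}(b) to this set with $k=h$,
$m=nh$, $\lambda=1$ and $t=1/4$. This gives $|\cO|\le5^{h(p-1)}(5/4)^{nh}$. As $\log_25<7/3$, it is
enough to show that
\[
\tfrac73(p-1)+\tfrac13n\le\left(\tfrac12n+1\right)L-\tfrac1{16}n.
\]
Since $L/2>1/3+1/16$, we only need to check this for $n=16L$, where it reads $7(p-1)\le24L^2-16L$.
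The right-hand side is increasing for $L\ge1$, and takes the values $8$, $30$, $64$, $168$, $320$ at
$L=1$, $3/2$, $2$, $3$, $4$. These values cover $p=2$, $p=3$, $p\in\{5,7\}$, $p\in\{11,13\}$ and
$17\le p\le31$, respectively.

\medskip\noindent\textbf{Case 2. $p\ge37$.}
Suppose that $|\cO|>q^{n/2+1}2^{-nh/16}$. As $2^h\le q$ and $n>80$, we have $|\cO|\ge q^2$. Let $S$ be
the cone of $\cO$, and let $\theta=36/37$. Then
\[
|S|=(q-1)|\cO|>\theta\,q^{n/2+2}\,2^{-nh/16}.
\]
By Lemma \ref{lemma:energy}, we have $E(S)\ge|S|^3/K$ with $K=\theta^{-2}2^{nh/8}$. Note that
$\theta^8>1/2$. So Lemma \ref{lemma:BSG} provides a subset $A$ of $S$ with
\begin{equation}\label{eq:A}
|A|>q^{n/2+2}\,2^{-3nh/16-3}\quad\text{and}\quad|A-A|<2^{nh/2+13}|A|.
\end{equation}
By Lemma \ref{lemma:isolated}, Proposition \ref{propn:growth} applies to $A$ with $k=2h$ and $m=nh$.
Part (a) and the second inequality of \eqref{eq:A} give
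\[
s<nh/2+8h+13\le(n/2+21)h.
\]
In part (b), take $\lambda=32/p$ and $t=1$. Since $(1+32/p)^{2h(p-1)}\le\exp(64h)<2^{93h}$ and $L>5$,
we obtain
\[
\log_2|A|\le s(L-5)+93h+nh\le\big((n/2+21)(L-5)+93+n\big)h.
\]
On the other hand, the first inequality of \eqref{eq:A} gives
\[
\log_2|A|>\big((n/2+2)L-3n/16-3\big)h.
\]
Comparing the two estimates yields $21n/16+9<19L$. This contradicts $n\ge16L$.
\end{proof}

\begin{theorem}\label{thm:hyperbolic}
Let $q$ be a power of the prime $p$. If $d\ge16\log_2p$, then $\q^+(2d-1,q)$ has no ovoid.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:partial} with $n=2d$, a partial ovoid has at most $q^{d+1}2^{-dh/8}\le q^{d-1}$
points. This is less than the ovoid number.
\end{proof}

\begin{theorem}\label{thm:hermitian}
Let $q$ be a power of the prime $p$. If $d\ge12\log_2p$, then $\h(2d-1,q^2)$ has no ovoid.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:partial} with $n=2d$ to the field of order $q^2=p^{2h}$. A partial ovoid has at
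most $q^{2d+2}2^{-dh/4}\le q^{2d-1}$ points. This is less than the ovoid number.
\end{proof}

For example, if $p=10^6+3$, then Theorems \ref{thm:hyperbolic} and \ref{thm:hermitian} apply from
ranks $319$ and $240$ onwards, whereas \eqref{eq:BM} and \eqref{eq:M} fail for every rank up to
$1000$.

\begin{remark}\label{rem:grid}
By Theorem \ref{thm:partial}, partial ovoids of $\q^+(2d-1,p)$ have at most $p^{d-2}$ points once
$d\ge24\log_2p$. This range is best possible up to a factor of order $\log\log p$, as the following
grid shows. (Similar examples are known for matching vector families; see \cite[\S1]{BDL}.)

Let $p$ and $d\ge3$ be odd, and let $g(x)=x_1^2+\dots+x_{2d-2}^2$. As $4$ divides $2d-2$, the form
$x_0x_{2d-1}+g(x)$ is hyperbolic. Let $k=\lceil\sqrt{p/(2d-2)}\rceil$, and consider the singular
vectors $(1,a,-g(a))$ with $a\in\{0,\dots,k-1\}^{2d-2}$. The value of $f$ on the vectors given by $a$
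and $b$ is $-g(a-b)$. For $a\ne b$, the integer $g(a-b)$ lies strictly between $0$ and $p$. So we have
a partial ovoid of $\q^+(2d-1,p)$ with at least $(p/(2d-2))^{d-1}$ points. This exceeds $p^{d-2}$
whenever $(2d-2)^{d-1}<p$, which allows $d$ to be of order $\log p/\log\log p$.
\end{remark}

\section{The non-existence of ovoids of $\q^+(9,5)$}\label{sec:q95}

For $p=5$ and $d=5$, the two sides of \eqref{eq:BM} are $625$ and $660$. The difference bounds the
dimension of the space of quartic forms that vanish on an ovoid, modulo the quadratic form. We will
construct too many such forms.

For the rest of this section, let $Q$ be a hyperbolic quadratic form on $V=V(10,5)$, and suppose that
$\cO$ is an ovoid of the quadric. For $v\in V$, let $\bar v$ be the linear form $f(v,\cdot)$. If
$(v_i,v_i')$, $1\le i\le5$, are the pairs of a hyperbolic basis, then $Q=\sum_i\bar v_i\bar v_i'$. For
a form $g$ whose degree is divisible by $4$, put
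\[
[g]=\sum_{\langle a\rangle\in\cO}g(a)\in\gf(5).
\]
This does not depend on the choice of the spanning vectors $a$, and it is zero if $Q$ divides $g$.

\begin{lemma}\label{lemma:design}
Let $G$ be a totally singular subspace, and let $g$ be a form of degree $4$ or $8$ that is a
polynomial in the linear forms $\bar v$, $v\in G$. Then $[g]=0$.
\end{lemma}

\begin{proof}
We may assume that $G$ is a generator. Let $\langle a_0\rangle$ be the point of $\cO$ in $G$, so that
$g(a_0)=0$. Represent the other $5^4$ points of $\cO$ by vectors $a$ with $f(a_0,a)=1$. If two of these
vectors $a,b$ have the same image in $V/G$, then $f(a,b)=-Q(a-b)=0$, so $a=b$. Hence they map
bijectively onto the affine hyperplane $\bar a_0=1$ of $V/G$. The form $g$ induces a polynomial of
degree less than $16$ on this $4$-dimensional affine space over $\gf(5)$, and the values of such a
polynomial sum to zero.
\end{proof}

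\begin{lemma}\label{lemma:derivative}
Let $\langle x,y\rangle$ be a totally singular line, and let $u\in x^\perp$. Then
$[\bar x^3\bar y^4\bar u]=0$.
\end{lemma}

\begin{proof}
Choose a hyperbolic basis with pairs $(x,x')$, $(y,y')$ and $(w_i,w_i')$, $1\le i\le3$. Lemma
\ref{lemma:design} deals with $u\in\{x,y,w_i,w_i'\}$, so by linearity only $u=y'$ remains. Put
\[
\beta=[\bar x^3\bar y^4\bar y'],\qquad\beta'=[\bar x^4\bar y^3\bar x'],\qquad
\gamma_i=[\bar x^3\bar y^3\bar w_i\bar w_i'].
\]
For each $\varepsilon\in\gf(5)$, the vectors $y$, $x+\varepsilon w_i'$ and $w_i-\varepsilon x'$ span a
totally singular subspace. Hence
\[
\big[\bar y^3(\bar x+\varepsilon\bar w_i')^4(\bar w_i-\varepsilon\bar x')\big]=0.
\]
The left-hand side is a polynomial in $\varepsilon$ whose coefficient of $\varepsilon^5$ is zero by
Lemma \ref{lemma:design}. It has five roots, so it is the zero polynomial. Its coefficient of
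$\varepsilon$ is $4\gamma_i-\beta'$, so $\gamma_i=-\beta'$. Interchanging the roles of $x$ and $y$
gives $\gamma_i=-\beta$. Therefore
\[
0=[\bar x^3\bar y^3Q]=\beta'+\beta+\gamma_1+\gamma_2+\gamma_3=-\beta.\qedhere
\]
\end{proof}

\begin{lemma}\label{lemma:nullstellensatz}
Let $Q'=X_1X_2+X_3X_4+X_5X_6+X_7X_8$. If a form $g\in\gf(5)[X_1,\dots,X_9]$ of degree at most $4$
vanishes at every zero of $Q'$ in $\gf(5)^9$, then $Q'$ divides $g$.
\end{lemma}

\begin{proof}
Substitute $X_1=1$ and $X_2=-(X_3X_4+X_5X_6+X_7X_8)$ in $g$. The result has degree at most $4$ in each
remaining variable and vanishes on $\gf(5)^7$, so it is the zero polynomial. Thus $Q'$ divides $g$
after setting $X_1=1$, and the claim follows by homogenising.
\end{proof}

Now define
\[
F(x,y)=f(x,y)^4+[\bar x^4\bar y^4],
\]
which is a quartic form in each of $x$ and $y$.

\begin{lemma}\label{lemma:cubic}
Let $y$ be a non-zero singular vector. Then there is a quadratic form $g_y$ such that
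$F(\cdot,y)\equiv\bar y^2g_y\pmod Q$, and the cubic form $\bar yg_y$ vanishes on $\cO$.
\end{lemma}

\begin{proof}
The restriction of $Q$ to the hyperplane $y^\perp$ has the shape of $Q'$ in Lemma
\ref{lemma:nullstellensatz}. By Lemma \ref{lemma:design}, we have $F(x,y)=0$ for all singular
$x\in y^\perp$. Hence $F(\cdot,y)=\bar yc+Qg$ for a cubic form $c$ and a quadratic form $g$.

Let $x\in y^\perp\setminus\langle y\rangle$ be singular, and choose $u\in x^\perp\setminus y^\perp$.
Differentiating the last identity at $x$ in the direction $u$ gives
$4[\bar x^3\bar y^4\bar u]=f(y,u)c(x)$. So $c(x)=0$ by Lemma \ref{lemma:derivative}. In particular, the
polynomial $c(x+\varepsilon y)$, of degree at most $3$ in $\varepsilon$, has five roots, and therefore
$c(y)=0$ as well. By Lemma \ref{lemma:nullstellensatz} again, $c\equiv\bar yg_y\pmod Q$ for some
quadratic form $g_y$.

Finally, let $\langle b\rangle\in\cO$. We have $f(b,a)^4=1$ for every other point $\langle a\rangle$
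of $\cO$, so $F(b,y)=[\bar y^4]=0$. Hence $\bar y^2g_y$ vanishes at $b$, and so does $\bar yg_y$.
\end{proof}

\begin{lemma}\label{lemma:many}
There are at least $5^6$ points $\langle y\rangle$ of the quadric for which $Q$ does not divide
$F(\cdot,y)$.
\end{lemma}

\begin{proof}
Suppose first that $F$ vanishes on all pairs of singular vectors. Choose a hyperbolic basis with pairs
$(x,x')$ and $(w_i,w_i')$, $1\le i\le4$. Then
\[
F(x+\varepsilon w_i,x'+\eta w_i')=(1+\varepsilon\eta)^4+\big[(\bar x+\varepsilon\bar w_i)^4(\bar x'+\eta\bar w_i')^4\big]
\]
vanishes on $\gf(5)^2$ and has degree at most $4$ in each of $\varepsilon$ and $\eta$, so it is the
zero polynomial. Its constant term gives $[\bar x^4(\bar x')^4]=-1$, and its coefficient of
$\varepsilon\eta$ gives $[\bar x^3(\bar x')^3\bar w_i\bar w_i']=1$. Hence
$0=[\bar x^3(\bar x')^3Q]=-1+4=3$, a contradiction.

So $F(x_0,y_0)\ne0$ for some singular vectors $x_0$ and $y_0$. Choose coordinates in which
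$Q=X_1X_2+\dots+X_9X_{10}$ and $X_1(y_0)=1$. The singular vectors $y$ with $X_1(y)=1$ are parametrised
by their last eight coordinates, and $F(x_0,y)$ is a polynomial of degree at most $8$ in these. A
non-zero function of degree at most $8$ on $\gf(5)^8$ is non-zero at $5^6$ points or more, by the
minimum distance of the generalised Reed--Muller code \cite[Chapter 5]{AK}. For each such $y$, the
form $F(\cdot,y)$ does not vanish at the singular vector $x_0$.
\end{proof}

\begin{theorem}\label{thm:q95}
The hyperbolic quadric $\q^+(9,5)$ has no ovoid.
\end{theorem}

\begin{proof}
Let $R$ be the graded ring of polynomials on $V$ modulo $Q$, and let $I_j$ be the space of elements of
$R_j$ that vanish on $\cO$. We have $\dim R_4=\binom{13}4-\binom{11}2=660$. The values of the forms
$\bar b^4$, $\langle b\rangle\in\cO$, on the points of $\cO$ form a square matrix of order $626$ with
zeros on the diagonal and ones elsewhere. Its rank is at least $625$, so
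\begin{equation}\label{eq:35}
\dim I_4\le35.
\end{equation}

By Lemmas \ref{lemma:cubic} and \ref{lemma:many}, there are at least $5^6$ points $\langle y\rangle$
of the quadric for which $\bar y$ divides a non-zero element of $I_3$. The ring $R$ is an integral
domain, and each $\bar y$ is a prime element of $R$ because the form $Q'$ of Lemma
\ref{lemma:nullstellensatz} is irreducible. So a non-zero element of $R_3$ is divisible by $\bar y$
for at most three points $\langle y\rangle$. Thus $I_3$ has at least $5^6/3>(5^5-1)/4$ subspaces of
dimension one, and hence $\dim I_3\ge6$.

Choose coordinates $X_0,\dots,X_9$ in which $Q$ is diagonal. The monomials of degree at most $1$ in
$X_0$ form a basis of $R$, which we order lexicographically. Multiplication by any of $X_1,\dots,X_9$
maps this basis into itself and preserves the order. Take six elements of $I_3$ with distinct leading
monomials $m_1,\dots,m_6$. Then each $X_im_j$, with $1\le i\le9$, is the leading monomial of an
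element of $I_4$. Two distinct monomials of degree $3$ have at most one common multiple of degree $4$.
Hence $\dim I_4\ge6\cdot9-\binom62=39$, which contradicts \eqref{eq:35}.
\end{proof}

\end{document}
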